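# A short proof of upper semicontinuity of entropy for countable Markov shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iommi, Todd and Velozo proved that, for a countable Markov shift of finite topological entropy, the entropy map is upper semicontinuous on the ergodic measures. We give a half-page proof from the Kolmogorov–Sinai theorem, subadditivity of entropy and the inequality $\log u\le u-1$. It needs no embedding, no finite generator and no counting of typical orbits. The same estimate gives upper semicontinuity on all invariant measures, without transitivity, and the escape-of-entropy inequality that the same authors proved later.

## 1. Introduction

Let $G$ be a directed graph with a countable vertex set $V$, not necessarily connected or locally finite. Let $\Sigma\subset V^{\mathbb Z}$ be the space of bi-infinite paths in $G$, with the product topology and the left shift $\sigma$. A finite path $w=w_0\dots w_n$ has length $|w|=n$ and defines the clopen cylinder
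$$[w]=\{x\in\Sigma: x_0\dots x_n=w\}.$$

All measures below are $\sigma$-invariant Borel probability measures unless stated otherwise. They carry the weak\* topology defined by bounded continuous functions, which is metrizable. We write $h(\nu)$ for the entropy of $\nu$. As in [ITV1], the topological entropy $h_{\rm top}$ is the supremum of $h(\nu)$ over ergodic $\nu$.

**Theorem A** ([ITV1, Theorem 1.1]). *Suppose $h_{\rm top}<\infty$. If $\mu_n$ and $\mu$ are ergodic and $\mu_n\to\mu$, then*
$$\limsup_{n\to\infty}h(\mu_n)\le h(\mu).$$

### Previous proofs

I know of two.

1. The original proof [ITV1] constructs a common finite generator with null boundary. It conjugates the set of points recurrent to a vertex to a loop shift. It embeds that loop shift continuously in a compact Markov shift, by a result of Boyle, Buzzi and Gómez [BBG, Lemma 3.7], and pulls back the standard generator. Three topological lemmas then extend this partition from a dense subset to the whole space and control its boundary.

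2. In [ITV2] the same authors prove a stronger result for transitive shifts: an inequality that allows non-ergodic measures and escape of mass. Upper semicontinuity on all invariant measures is a corollary. The proof first establishes a non-compact version of Katok's entropy formula and then counts orbit segments. Velozo [V] builds on this result to treat pressure.

### What is new

The contribution is the proof. We bound $h$ from above by an explicit upper semicontinuous function, formula (2) below, whose value at $\mu$ is arbitrarily close to $h(\mu)$.

From the original argument we keep the decomposition of a path into first-return loops, and the textbook semicontinuity of the entropy of a finite partition. The conjugacy, the embedding theorem, the finite generator and the boundary analysis are all replaced by a one-variable inequality, applied to the two-set partition "does the loop $w$ start here?". Non-transitive shifts need no separate treatment.

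Sections 2 and 3 contain the complete proof of Theorem A. Section 4, which is not needed for it, shows that the same bound also yields the main inequality of [ITV2].

The ingredients are classical. Bounding the entropy of a partition by a mean return time is an old device, used for example by Mañé [M]. Separating short returns from long ones, and controlling the long ones by counting them, appears in work on interval maps by Burguet [B] and by Dobbs and Todd [DT]. I have not seen the argument below in the literature.

## 2. Standard facts

Let $\alpha,\beta,\alpha_m$ denote finite Borel partitions. The first three facts are in [W, Chapter 4].

**(F1)** We have $h(\nu,\alpha)=\inf_k\frac1kH_\nu\big(\bigvee_{i=0}^{k-1}\sigma^{-i}\alpha\big)\le h(\nu)$. If the atoms of $\alpha$ are clopen, then $\nu\mapsto h(\nu,\alpha)$ is an infimum of continuous functions, so it is upper semicontinuous.

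**(F2)** We have $h(\nu,\alpha\vee\beta)\le h(\nu,\alpha)+H_\nu(\beta)$.

**(F3)** (Kolmogorov–Sinai.) Suppose $\alpha_1\le\alpha_2\le\cdots$, and the partitions $\sigma^i\alpha_m$ $(i\in\mathbb Z,\ m\ge1)$ together generate the Borel sets modulo $\nu$. Then $h(\nu)=\lim_m h(\nu,\alpha_m)$. This is [W, Theorems 4.12 and 4.22], applied to $\bigvee_{|i|\le m}\sigma^i\alpha_m$.

**(F4)** For every Borel set $A$ and every real $s$,
$$H_\nu(\{A,\Sigma\setminus A\})\le s\,\nu(A)+e^{-s}.$$

Indeed, let $t=\nu(A)$. From $\log u\le u-1$ we get $t\log\frac{e^{-s}}t\le e^{-s}-t$ and $(1-t)\log\frac1{1-t}\le t$. Add the two inequalities.

**(F5)** The number $Z_n(a)$ of paths of length $n\ge1$ from a vertex $a$ to itself is at most $e^{nh_{\rm top}}$.

Indeed, take $N$ distinct such loops and concatenate them independently and uniformly at random. This gives a Bernoulli measure of entropy $\log N$ for $\sigma^n$. The average of its $n$ shifts is $\sigma$-invariant and ergodic, with entropy $\frac1n\log N$. Hence $\frac1n\log N\le h_{\rm top}$.

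## 3. Proof of Theorem A

Fix $c>h_{\rm top}$ and a vertex $a$ with $\mu[a]>0$. Let $W$ be the set of *first-return loops* at $a$: paths of positive length that begin and end at $a$ and do not visit $a$ in between. In sums and joins, $w$ ranges over $W$. By (F5), $W$ has finitely many elements of each length, and $\sum_w e^{-c|w|}<\infty$. Define finite clopen partitions
$$\beta_w=\{[w],\Sigma\setminus[w]\},\qquad \alpha_m=\bigvee_{|w|\le m}\beta_w .$$

Let $\nu$ be any ergodic measure with $\nu[a]>0$. Almost every $x$ visits $a$ infinitely often in both directions, so it is a concatenation of loops from $W$ in exactly one way. Sort the points by the loop being traversed at time $0$ and the position within that loop. This shows that the sets $\sigma^j[w]$, for $w\in W$ and $0\le j<|w|$, partition $\Sigma$ modulo $\nu$. Adding their measures gives Kac's formula
$$\sum_w|w|\,\nu[w]=1.\tag{1}$$

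On $\sigma^j[w]$ we have $x_0=w_j$. So the shifts of the partitions $\alpha_m$ determine every coordinate modulo $\nu$, and (F3) applies. Use (F3), then (F2), then (F4) with $s=c|w|$. For every $m$ this gives
$$
\begin{aligned}
h(\nu)=\lim_{M\to\infty}h(\nu,\alpha_M)
&\le h(\nu,\alpha_m)+\sum_{|w|>m}H_\nu(\beta_w)\\
&\le h(\nu,\alpha_m)+\sum_{|w|>m}\big(c|w|\,\nu[w]+e^{-c|w|}\big).
\end{aligned}
$$
By (1), this says
$$
h(\nu)\le U_m(\nu):=h(\nu,\alpha_m)+c\Big(1-\sum_{|w|\le m}|w|\,\nu[w]\Big)+\sum_{|w|>m}e^{-c|w|}.\tag{2}
$$

The function $U_m$ is upper semicontinuous: its first term is so by (F1), its second is continuous, and its third is constant. For large $n$ we have $\mu_n[a]>0$, so (2) applies to $\mu_n$. Therefore
$$\limsup_{n\to\infty}h(\mu_n)\le\limsup_{n\to\infty}U_m(\mu_n)\le U_m(\mu).$$
Now let $m\to\infty$. The first term of $U_m(\mu)$ is at most $h(\mu)$. The second tends to $0$ by (1) for $\mu$. The third is the tail of a convergent series. ∎

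**One-sided shifts.** The one-sided version [ITV1, Corollary 1.2] follows at once. Passing to natural extensions preserves entropy and ergodicity. The proof used $\mu_n\to\mu$ only through the measures of clopen sets that depend on finitely many non-negative coordinates, and these measures are unchanged by the extension. The same remark applies to the two theorems below.

## 4. Two extensions of the argument

This section uses two more classical facts. First, $h(\nu)$ and $h(\nu,\alpha)$ are affine in $\nu$; see the proof of [W, Theorem 8.1], which does not use compactness. Second, Gurevich's variational principle [G1, G2] and the ergodic decomposition give, for every countable graph,
$$h_{\rm top}=\sup_{\nu\text{ invariant}}h(\nu)=\sup_{a\in V}\ \limsup_{n\to\infty}\frac1n\log Z_n(a).\tag{3}$$

Assume $h_{\rm top}<\infty$ throughout. We replace the vertex $a$ by a finite set $F\subset V$. Let $\Sigma_F$ be the invariant set of points that visit $F$ at least once. For every $\nu$, we have $\nu(\Sigma_F)\to1$ as $F$ increases to $V$.

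An *excursion* is a path $w_0\dots w_n$ with $n\ge1$ such that

- $w_0,w_n\in F$ and $w_1,\dots,w_{n-1}\notin F$;
- some path leads from $w_n$ back to $w_0$.

By Poincaré recurrence, the second condition discards only cylinders that are null for every invariant measure.

Let $W_F$ be the set of excursions. Close them into loops, using one fixed return path for each of the finitely many pairs of endpoints. Then (F5) gives a constant $C_F$ such that
$$\#\{w\in W_F:|w|=n\}\le C_F\,e^{nh_{\rm top}}\quad\text{for all }n.\tag{4}$$
Define $\alpha_m$ and $U_m$ as in Section 3, with $W_F$ in place of $W$.

**Lemma.** *Let $c$ be a real number such that*

*(i) $\sum_{w\in W_F}e^{-c|w|}<\infty$, and*

*(ii) $h(\nu)\le c$ whenever $\nu(\Sigma_F)=0$.*

*Then every invariant measure $\nu$ satisfies*
$$\sum_{w\in W_F}|w|\,\nu[w]=\nu(\Sigma_F)\qquad\text{and}\qquad h(\nu)\le U_m(\nu)\ \text{ for all }m.$$

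*Proof.* Suppose $\nu(\Sigma_F)=1$. By Poincaré recurrence for $\sigma$ and $\sigma^{-1}$, almost every point is a concatenation of excursions in exactly one way. This is the only property of $\nu$ used to derive (1) and (2), so both hold.

Suppose $\nu(\Sigma_F)=0$. Then $\nu[w]=0$ for all $w\in W_F$, and $U_m(\nu)\ge c\ge h(\nu)$.

Since $\Sigma_F$ is invariant, every other $\nu$ is a convex combination of measures of these two kinds. Both sides of both claims are affine in $\nu$. ∎

### 4.1. All invariant measures

For transitive shifts, the following theorem is proved in [ITV2].

**Theorem B.** *For every countable Markov shift with $h_{\rm top}<\infty$, the entropy map is upper semicontinuous on the space of all invariant probability measures.*

*Proof.* Let $\mu_n\to\mu$ and fix $c>h_{\rm top}$. By (4) and (3), the Lemma applies to every finite $F$. Since $U_m$ is upper semicontinuous, $\limsup_n h(\mu_n)\le U_m(\mu)$. Letting $m\to\infty$ gives
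$$\limsup_{n\to\infty}h(\mu_n)\le h(\mu)+c\big(1-\mu(\Sigma_F)\big).$$
Let $F$ increase to $V$. ∎

### 4.2. Escape of mass

Now let $G$ be transitive (strongly connected), with $V=\mathbb N$. Put $F_q=\{1,\dots,q\}$ and
$$\gamma_q=\limsup_{n\to\infty}\frac1n\log\#\{w\in W_{F_q}:|w|=n\},\qquad \gamma=\liminf_{q\to\infty}\gamma_q .$$
Every vertex lies on an excursion, so $W_{F_q}$ is infinite. Together with (4), this gives $0\le\gamma\le h_{\rm top}$.

The entropy at infinity is defined in [ITV2] by
$$\delta_\infty=\liminf_{q\to\infty}\ \liminf_{M\to\infty}\ \limsup_{n\to\infty}\frac1n\log z_n(M,q).$$
Here $z_n(M,q)$ counts the paths $x_0\dots x_{n+1}$ that have both ends in $F_q$ and visit $F_q$ at most $(n+2)/M$ times. Once $n+2\ge2M$, these include all excursions of length $n+1$. Thus $\gamma\le\delta_\infty$, and the next theorem implies [ITV2, Theorem 1.1].

**Theorem C.** *Let $G$ be as above, with $h_{\rm top}<\infty$. Let $\mu_n,\mu$ be invariant probability measures and let $\lambda\in[0,1]$. If $\mu_n[w]\to\lambda\mu[w]$ for every finite path $w$, then*
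$$\limsup_{n\to\infty}h(\mu_n)\le\lambda h(\mu)+(1-\lambda)\gamma .$$

*Proof.* Fix $c>\gamma$ and $q$ with $\gamma_q<c$, and put $F=F_q$.

*Step 1: the Lemma applies.* Condition (i) follows from (4) and $\gamma_q<c$. For (ii), take $b\notin F$ and fix shortest paths from $F$ to $b$ and from $b$ to $F$. Attaching these two paths maps the loops at $b$ that avoid $F$ injectively into $W_F$, and adds a constant to their length. So the number of these loops grows at exponential rate at most $\gamma_q$. Now (3), applied to the graph with $F$ deleted, gives (ii).

*Step 2: the first term of $U_m$.* Adjoin to $\Sigma$ a fixed point $*$ that lies in no cylinder. In each $\beta_w$, place it in the atom complementary to $[w]$. Let $\bar\mu=\lambda\mu+(1-\lambda)\delta_*$.

By transitivity and (F5), only finitely many paths have a given length and given endpoints. So every intersection of finitely many (at least one) sets of the form $\sigma^{-i}[w]$ is a shift of a finite disjoint union of cylinders. Its $\mu_n$-measure therefore tends to its $\bar\mu$-measure. Since $\mu_n$ and $\bar\mu$ are probability measures, inclusion–exclusion gives the same convergence for each atom of $\bigvee_{i=0}^{k-1}\sigma^{-i}\alpha_m$. The infimum formula in (F1) and affinity now give
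$$\limsup_{n\to\infty}h(\mu_n,\alpha_m)\le h(\bar\mu,\alpha_m)=\lambda h(\mu,\alpha_m)\le\lambda h(\mu).$$

*Step 3: conclusion.* In the inequality $h(\mu_n)\le U_m(\mu_n)$, let $n\to\infty$ and then $m\to\infty$. By Step 2 and the Lemma,
$$\limsup_{n\to\infty}h(\mu_n)\le\lambda h(\mu)+c\big(1-\lambda\,\mu(\Sigma_{F_q})\big).$$
Let $q\to\infty$ through values with $\gamma_q<c$, and then let $c\downarrow\gamma$. ∎
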